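\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\tw}{k'_{\theta,\alpha}[[\Gamma]]}

\begin{document}
\numberwithin{equation}{section}

\title{Maximal prime images of completed group rings\\ of virtually torsion-free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
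\maketitle

\begin{abstract}
Let $k$ be any field of characteristic $p$, and let $G$ be a profinite group with an open torsion-free pro-$p$ subgroup. We find the minimal primes $P$ of the completed group ring $kG$. We show that the quotients $kG/P$ are exactly the matrix rings over certain twisted completed group rings, the twist consisting of a Galois action and a 2-cocycle with values in a finite field. This extends a theorem of Woods, in which $G$ is compact $p$-adic analytic and $k$ is finite, and supplies a Galois action missing from its statement. We do not assume that $G$ is finitely generated or that $kG$ is noetherian. In particular, we prove that $kG$ is prime if and only if $G$ has no non-trivial finite normal subgroup.
\end{abstract}

\tableofcontents

\section*{Introduction}

The completed group ring of a profinite group $G$ over a field $k$ is
$$kG = k[[G]] = \varprojlim_N\, k[G/N],$$
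where $N$ runs through the open normal subgroups of $G$. This paper concerns the quotients of $kG$ by its minimal prime ideals.

\textbf{In the whole paper, $k$ is an arbitrary field of characteristic $p>0$.} Ideals are two-sided unless we say otherwise, and are not assumed to be closed.

Suppose for the moment that $G$ is compact $p$-adic analytic and $k$ is finite, and let $\Delta^+$ be the largest finite normal subgroup of $G$. Ardakov and Brown \cite{AB} proved that $kG$ is prime precisely when $\Delta^+=1$ (see also \cite[Theorem 9.2]{AW}). This is the analogue of Connell's theorem \cite{Con} on abstract group rings. Ardakov \cite{Ard} then showed that the minimal primes $P$ of $kG$ are induced from $k\Delta^+$. Building on this and on \cite[Proposition 10.1]{AW}, Woods \cite[Theorems A, B, D]{W} described $kG/P$ as a matrix ring over a twist of $k'[[\Gamma]]$. Here $k'/k$ is a finite extension and $\Gamma$ is an open subgroup of $G/\Delta^+$. His twist is given by a 2-cocycle with values in the centre of the completed group ring of an open subgroup of $\Gamma$.

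These results rest on Lazard's theory, which provides an open subgroup of $G$ whose completed group ring is a noetherian domain with a polynomial associated graded ring. We show that all that is needed of this subgroup is that it be torsion-free and pro-$p$.

We call a profinite group \emph{virtually torsion-free pro-$p$} if it has an open subgroup which is torsion-free and pro-$p$. Compact $p$-adic analytic groups have this property. So does every virtually pro-$p$ group of finite virtual cohomological dimension, such as a free pro-$p$ product of finitely many finite $p$-groups, or the Galois group of the maximal pro-$p$ extension of a number field unramified outside $p$ and $\infty$. Any group in this class has a largest finite normal subgroup $\Delta^+$ (Lemma \ref{lem:groups}).

Our description uses rings $\tw$, defined in \S\ref{sec:twisted}. Such a ring is topologically spanned over a field $k'$ by symbols $\hat g$ for $g\in\Gamma$, with
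$$\hat g\,\lambda=\theta_g(\lambda)\,\hat g\quad(\lambda\in k'),\qquad \hat g\,\hat h=\alpha(g,h)\,\widehat{gh}.$$

\begin{thmA}
Let $G$ be virtually torsion-free pro-$p$. The minimal primes of $kG$ are the ideals
$$P_\p=\Big(\bigcap_{g\in G}g\p g^{-1}\Big)kG,$$
one for each $G$-orbit of maximal ideals $\p$ of $k\Delta^+$.

Given $\p$, we have $k\Delta^+/\p\cong M_t(k')$ for some $t\geq 1$ and some finite Galois extension $k'/k$. Let $G_1$ be the stabiliser of $\p$, and put $r=[G:G_1]$ and $\Gamma=G_1/\Delta^+$. Then $\Gamma$ has no non-trivial finite normal subgroup, and there is an isomorphism of $k$-algebras
$$kG/P_\p\;\cong\; M_{rt}\big(\tw\big).$$
Here $\theta$ is the conjugation action of $\Gamma$ on $k'$, and $\alpha$ is a continuous 2-cocycle with values in the multiplicative group of a finite subfield of $k'$. If $\Gamma$ is pro-$p$, we may take $\alpha=1$.
\end{thmA}

Even for the groups and fields of \cite{W}, this says more about the twist: the cocycle is scalar-valued, of finite order prime to $p$. The proof of the isomorphism combines Clifford theory \cite{Cl} with the matrix unit arguments of \cite{W}. Scalar twists of completed group rings also occur in the block theory of profinite groups \cite[Definition 4.5, Proposition 4.6]{EM}.

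The main difficulty in Theorem A is to prove that $P_\p$ is prime. As a consequence we obtain the following extension of the theorems of \cite{AB} and \cite{Ard}.

\begin{thmB}
Let $G$ be virtually torsion-free pro-$p$. The prime radical of $kG$ is the nilpotent ideal $J(k\Delta^+)kG$. The ring $kG$ is semiprime if and only if $p\nmid|\Delta^+|$, and is prime if and only if $\Delta^+=1$.
\end{thmB}

To our knowledge, this is new already for torsion-free pro-$p$ groups. For these, we adapt to inverse limits the trace argument with which Passman \cite{P62} excluded nil ideals from abstract group rings, and then pass from semiprime to prime using derivations. To admit torsion, we show that the elements of $\Gamma$ which are X-inner on the completed group rings of all small open normal subgroups form a centre-by-finite group.

Our last theorem says that the description in Theorem A cannot be simplified.

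\begin{thmC}
$ $
\begin{itemize}
\item[(i)] Let $\Gamma$ be virtually torsion-free pro-$p$, with no non-trivial finite normal subgroup. Let $(k',\theta,\alpha)$ be any twisting datum for $\Gamma$ (Definition \ref{defn:datum}), and let $n\geq1$. Then $M_n(\tw)\cong kG/P$ for some virtually torsion-free pro-$p$ group $G$ and some minimal prime $P$ of $kG$.
\item[(ii)] In Theorem A, $kG/P_\p\cong M_{rt}(k'[[\Gamma]])$ as $k$-algebras if and only if $\theta$ is trivial and $\alpha$ is a coboundary in $H^2(\Gamma,k'^\times)$.
\item[(iii)] There are a compact $p$-adic analytic group $G$ with $G/\Delta^+$ pro-$p$, and a minimal prime $P$ of $\F_pG$ with $P\cap\F_p\Delta^+$ prime, such that $\F_pG/P$ is not a matrix ring over $k''[[G/\Delta^+]]$ for any finite field $k''$.
\end{itemize}
\end{thmC}

Part (iii) shows that \cite[Theorems A and B]{W} need an additional hypothesis. The appeal to the Skolem--Noether theorem in \cite[\S4.1]{W} requires $G$ to act trivially on $k'$. Theorem A removes this requirement by keeping the action $\theta$.

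We do not settle the case of a virtually pro-$p$ group in which elements of order $p$ accumulate at the identity: see Remark \ref{rk:open}.

\section{Preliminaries}

\subsection{The finite radical}

\begin{lem}\label{lem:groups}
Let $G$ be a profinite group with an open normal torsion-free pro-$p$ subgroup $U$.
\begin{itemize}
\item[(i)] Let $H\lhd G$, and suppose that $H\cap U$ is central in $H$. Then the elements of finite order in $H$ form a finite normal subgroup of $G$.
\item[(ii)] $G$ has a largest finite normal subgroup $\Delta^+$. If $G_1\geq\Delta^+$ is open, then $G_1/\Delta^+$ is virtually torsion-free pro-$p$ and has no non-trivial finite normal subgroup.
\item[(iii)] The non-identity elements of finite order form a closed subset of $G$.
\item[(iv)] Every torsion-free open subgroup of $G$ is pro-$p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The centre of $H$ has finite index, so $[H,H]$ is finite by Schur's theorem. The elements of finite order in $H$ therefore form a subgroup, namely the preimage of the torsion subgroup of $H/[H,H]$. It is normal in $G$ and meets $U$ trivially, so it is finite.

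(ii) Let $G_1$ be open, and shrink $U$ so that $U\leq G_1$. Let $T$ be the finite normal subgroup obtained from (i) with $H=\mathbf{C}_G(U)$. A finite normal subgroup $F$ of $G_1$ satisfies $[F,U]\leq F\cap U=1$, so $F\leq T$. Taking $G_1=G$ shows that $\Delta^+$ exists. For general $G_1$ we get $F\leq T\leq\Delta^+$. Finally, $U$ embeds in $G_1/\Delta^+$ as an open subgroup.

(iii) This subset is $\{g\in G\setminus U: g^{[G:U]}=1\}$.

(iv) The Sylow subgroups of such a subgroup at primes other than $p$ meet $U$ trivially. So they are finite, and hence trivial.
\end{proof}

\subsection{Twisted completed group rings}\label{sec:twisted}

\begin{defn}\label{defn:datum}
A \emph{twisting datum} $(k',\theta,\alpha)$ for a profinite group $\Gamma$ consists of:
\begin{itemize}
\item a field $k'=k\F$, generated over $k$ by a finite subfield $\F$, so that $k'/k$ is finite and Galois;
\item a continuous homomorphism $\theta:\Gamma\to\Gal(k'/k)$;
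\item a continuous map $\alpha:\Gamma\times\Gamma\to\F^\times$ with $\alpha(g,1)=\alpha(1,g)=1$ and
$$\alpha(g,h)\,\alpha(gh,l)=\theta_g(\alpha(h,l))\,\alpha(g,hl).$$
\end{itemize}
By continuity, $\theta$ and $\alpha$ are inflated from $\Gamma/U$ for some open normal subgroup $U$. For every open normal $V\leq U$ they define a crossed product $k'*(\Gamma/V)$, with basis $\{\hat g\}$ and relations $\hat g\lambda=\theta_g(\lambda)\hat g$ and $\hat g\hat h=\alpha(g,h)\widehat{gh}$. We put
$$\tw=\varprojlim_V\; k'*(\Gamma/V).$$
\end{defn}

Write $A=\tw$. For an open subgroup $W$, let $A_W\subseteq A$ be the ring defined by restricting the datum to $W$. Thus $A_V=k'V$ for $V\leq U$. If $W$ is normal, then
$$A=\bigoplus_{g\in\Gamma/W}A_W\,\hat g$$
is a crossed product $A_W*(\Gamma/W)$. We write $\pi_W:A\to A_W$ for the projection onto the summand of the trivial coset. Clearly $\pi_W\pi_{W'}=\pi_{W\cap W'}$.

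Rescaling the $\hat g$ by a locally constant function $\Gamma\to k'^\times$ changes $\alpha$ by a coboundary, and does not change $A$. If $\Gamma$ is pro-$p$, then $H^2(\Gamma,\F^\times)=0$ because $p\nmid|\F^\times|$. So in this case we may take $\alpha=1$.

\subsection{X-inner automorphisms}\label{sec:xinner}

Let $R$ be a prime ring, and $Q$ its symmetric Martindale ring of quotients. We use the following facts from \cite[\S10, \S12]{P89}.
\begin{itemize}
\item[(M1)] The centre $C$ of $Q$ is a field containing the centre of $R$. For each $q\in Q$ there is a nonzero ideal $B\lhd R$ with $Bq\subseteq R$. If $Bq=0$ for some nonzero $B\lhd R$, then $q=0$.
\item[(M2)] Each automorphism $\sigma$ of $R$ extends uniquely to $Q$. It is called \emph{X-inner} if this extension is inner. This holds whenever there are nonzero $a,b,c,d\in R$ with $axb=c\,\sigma(x)\,d$ for all $x\in R$.
\item[(M3)] A crossed product $R*F=\bigoplus_{f\in F}R\bar f$ extends to a crossed product $Q*F$. The elements $f$ for which conjugation by $\bar f$ is X-inner on $R$ form a normal subgroup $F_\inn$ of $F$.
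\end{itemize}
For $f\in F_\inn$, choose a unit $q_f\in Q\bar f$ which centralises $Q$. The elements of $Q\bar f$ centralising $Q$ are then exactly those of $Cq_f$. It follows that, for $f,h\in F_\inn$ and $g\in F$,
\begin{equation}\label{eqn:qf}
q_fq_h\in C^\times q_{fh},\qquad \bar g\,q_h\,\bar g^{-1}\in C^\times q_{ghg^{-1}}.
\end{equation}

\section{The untwisting theorem}

\textbf{In this section, $G$ is any profinite group and $\Delta$ is a finite normal subgroup.}

Choose an open normal subgroup $U$ with $U\cap\Delta=1$, so that $U$ centralises $\Delta$. Choose also a transversal $1=g_1,\dots,g_m$ to $\Delta U$ in $G$. Then $kG=\bigoplus_i(k\Delta\otimes_kkU)g_i$. For any $G$-stable ideal $\mathfrak a$ of $k\Delta$, the set $\mathfrak a\,kG=kG\,\mathfrak a$ is an ideal, and
\begin{equation}\label{eqn:free}
kG/\mathfrak a\,kG=\bigoplus_{i=1}^m\big((k\Delta/\mathfrak a)\otimes_kkU\big)\,\bar g_i.
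\end{equation}

\subsection{An invariant maximal ideal}

\begin{thm}[untwisting]\label{thm:untwist}
Let $\p$ be a $G$-stable maximal ideal of $k\Delta$, and put $\Gamma=G/\Delta$. Then $k\Delta/\p\cong M_t(k')$ for some $t$ and some field $k'$, and
$$kG/\p kG\cong M_t\big(\tw\big)$$
for a twisting datum $(k',\theta,\alpha)$ in which $\theta$ is given by conjugation.
\end{thm}

\begin{proof}
Let $S=k\Delta/\p$, and let $S_0$ be the image of $\F_p\Delta$ in $S$. The simple ring $S$ is spanned over $k$ by $S_0$, so $S_0$ is a finite prime ring. By Wedderburn's theorems, $S_0=M_t(\F)$ for a finite field $\F$. Let $\{e_{ab}\}$ be its matrix units. The subring $k'=k\F$ is central in $S$, and $S$ is spanned over $k'$ by the $e_{ab}$. So $S=M_t(k')$, and $k'$ is a field.

Conjugation by $G$ preserves $S_0$ and $k'$. Both $\Delta$ and $U$ centralise $k'$, so we obtain a continuous homomorphism $\theta:\Gamma\to\Gal(k'/k)$.

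For each $i$, the elements $\bar g_ie_{ab}\bar g_i^{-1}$ form another full set of matrix units of $S_0$. Any two such sets are conjugate in $M_t(\F)$. Hence there is $c_i\in S_0^\times$ such that $c_i^{-1}\bar g_i$ commutes with every $e_{ab}$. We take $c_1=1$.

Identify $U$ with its image in $\Gamma$. Each $\gamma\in\Gamma$ is uniquely of the form $\Delta ug_i$ with $u\in U$, and we set
$$\hat\gamma=c_i^{-1}\,\overline{ug_i}\;\in\;(kG/\p kG)^\times.$$
This element commutes with the $e_{ab}$ and acts on $k'$ as $\theta_\gamma$. It lies in $S_0^\times\bar g$ for every lift $g\in G$ of $\gamma$. Since $G$ normalises $S_0^\times$, the element
$$\alpha(\gamma,\gamma')=\hat\gamma\,\hat\gamma'\,\big(\widehat{\gamma\gamma'}\big)^{-1}$$
lies in $S_0^\times$. It commutes with the $e_{ab}$, so it lies in $\F^\times$. Associativity gives the cocycle identity. As $U$ centralises $S_0$, we have $\widehat{u\gamma}=\bar u\hat\gamma$ and $\widehat{\gamma u}=\hat\gamma\bar u$ for $u\in U$. So $\alpha$ is inflated from $\Gamma/U$.

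Put $\gamma_i=\Delta g_i$. Since $S\otimes_kkU=M_t(k'U)$ and the $c_i$ are units of this ring, (\ref{eqn:free}) becomes
$$kG/\p kG=\bigoplus_{i=1}^mM_t(k'U)\,\hat\gamma_i=M_t(A),\qquad A=\bigoplus_{i=1}^mk'U\,\hat\gamma_i.$$
The ring $A$ is a crossed product $k'U*(\Gamma/U)$ with the same action and twisting as $\tw$, so the two are isomorphic.
\end{proof}

\subsection{Orbits of maximal ideals}

The next reduction is the one used for \cite[Theorem D]{W}.

\begin{lem}\label{lem:orbit}
Let $\p$ be a maximal ideal of $k\Delta$, with stabiliser $G_1$ of index $r$ in $G$. Let $\q$ be the intersection of the $G$-conjugates of $\p$. Then
$$kG/\q kG\cong M_r(kG_1/\p kG_1).$$
\end{lem}

\begin{proof}
Write $B=kG/\q kG$. The ring $k\Delta/\q$ is a product of $r$ simple rings. Their identity elements are orthogonal idempotents of $B$ with sum $1$, and conjugation by $G$ permutes them transitively. Let $e$ be the one belonging to $\p$. By the matrix units lemma \cite[6.1.6]{P77}, $B\cong M_r(eBe)$.

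Now $e$ commutes with $(k\Delta/\q)\otimes_kkU$. Also, $e\bar g_ie$ equals $e\bar g_i$ if $g_i\in G_1$, and is zero otherwise. Applying (\ref{eqn:free}) to $G$ and to $G_1$ gives $eBe\cong kG_1/\p kG_1$.
\end{proof}

\section{Torsion-free groups}

\textbf{In this section, $U$ is a torsion-free pro-$p$ group.} We impose no finiteness condition on it.

\subsection{Nilpotent ideals}

Let $F$ be a finite group. We recall the standard congruence $(x+y)^p\equiv x^p+y^p$ modulo the span of the additive commutators in $kF$ \cite[\S2.3]{P77}. The coefficient of $1$ in an additive commutator is zero. So, for $a=\sum a_gg\in kF$,
\begin{equation}\label{eqn:trace}
\text{the coefficient of $1$ in $a^p$ is }\Big(\sum_{g^p=1}a_g\Big)^p.
\end{equation}
The finite quotients of $U$ contain many elements of order $p$. What we use is that these elements lie close to the identity.

\begin{propn}\label{propn:semiprime}
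The ring $kU$ is semiprime.
\end{propn}

\begin{proof}
Let $I$ be an ideal with $I^2=0$, and let $M$ be an open normal subgroup of $U$. It suffices to show that $I$ maps to zero in $k[U/M]$.

As $N$ runs through the open normal subgroups of $U$, the closed sets $\{g\in U:g^p\in N\}$ have intersection $\{1\}$. By compactness, one of them is contained in $M$. Fix such an $N$, and note that $N\leq M$. Put $F=U/N$ and
$$z=\sum_{g\in F,\;g^p=1}g.$$
By the choice of $N$, this is an element of $k[M/N]$, and it is nonzero.

Let $\bar I$ be the image of $I$ in $kF$, and take $a\in\bar I$. Then $a^p=0$, so $\sum_{g^p=1}a_g=0$ by (\ref{eqn:trace}). This sum is the coefficient of $1$ in $az$. Applying the same argument to $ha\in\bar I$, for each $h\in F$, shows that every coefficient of $az$ vanishes. Thus $\bar Iz=0$.

The $p$-group $M/N$ has a nonzero fixed vector in the nonzero right ideal $z\,k[M/N]$. This right ideal therefore contains $\nu=\sum_{g\in M/N}g$, and so $\bar I\nu=0$. But $a\nu=0$ says exactly that the coefficients of $a$ sum to zero on each coset of $M/N$. Hence $\bar I$ maps to zero in $k[U/M]$.
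\end{proof}

\subsection{Primality}

We now use derivations to pass to smaller subgroups. This is a familiar way of proving control theorems for Iwasawa algebras; compare \cite{AWZ}.

\begin{thm}\label{thm:tf}
The ring $kU$ is prime.
\end{thm}

\begin{proof}
Suppose that two nonzero ideals of $kU$ have product zero. Choose an open normal subgroup $M$ such that neither is contained in $K=\ker(kU\to k[U/M])$. Let $V$ be minimal among the subgroups $M\leq V\leq U$ for which $kV$ has ideals $I,J$ with
$$IJ=0,\qquad I\not\subseteq K,\qquad J\not\subseteq K.$$
The ring $kM$ is local with maximal ideal $K\cap kM$, so $V\neq M$. Replace $I$ by the left annihilator of $J$ in $kV$, and then $J$ by the right annihilator of $I$. Each is now the annihilator of the other.

Choose a normal subgroup $V_1\geq M$ of index $p$ in $V$, and $g\in V\setminus V_1$. Then
$$kV=\bigoplus_{i=0}^{p-1}kV_1\,g^i$$
is a grading by $\Z/p\Z$. So multiplication by $i$ on the $i$th summand defines a derivation $\partial$ of $kV$.

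For $a\in I$ and $b,b'\in J$ we have
$$\partial(a)\,bb'=\partial(ab)\,b'-a\,\partial(b)\,b'=0.$$
The ideal $X=kV\,\partial(a)J$ is therefore contained in $J$ and satisfies $XJ=0$. So $X^2=0$, and $X=0$ by Proposition \ref{propn:semiprime} applied to $V$. This shows that $\partial(I)\subseteq I$. Symmetrically, $\partial(J)\subseteq J$.

The summands $kV_1g^i$ are the eigenspaces of $\partial$, so
$$I=\bigoplus_i(I\cap kV_1)g^i,\qquad J=\bigoplus_i(J\cap kV_1)g^i.$$
Since $K$ is an ideal, it contains neither $I\cap kV_1$ nor $J\cap kV_1$. These are ideals of $kV_1$ with product zero, contradicting the minimality of $V$.
\end{proof}

\section{Quotients by minimal primes}

\subsection{Two lemmas on crossed products}

\textbf{In this subsection, $R$ is a prime ring of characteristic $p$, $F$ is a finite group, and $R*F$ is a crossed product.} We use the notation of \S\ref{sec:xinner}.

Both lemmas belong to the theory of Fisher, Montgomery and Passman \cite{FM,MP,P89}. We prove them in the form that we need.

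\begin{lem}\label{lem:control}
Let $I$ be the left annihilator of an ideal $J$ of $R*F$, and let $\pi:R*F\to R*F_\inn$ be the natural projection. Then $\pi(I)\subseteq I$.
\end{lem}

\begin{proof}
Call an $R$-bimodule \emph{negligible} if some nonzero ideal of $R$ annihilates it on the left. As $R$ is prime, the negligible bimodules form a Serre subcategory of the category of $R$-bimodules. Let $\mathcal Q$ be the quotient category.

The sub-bimodules of $R\bar f$ are the $B\bar f$ with $B\lhd R$. If $B\neq0$, then $B\bar f$ is not negligible, while $R\bar f/B\bar f$ is. So $R\bar f$ is a simple object of $\mathcal Q$.

Suppose that $R\bar f\cong R\bar h$ in $\mathcal Q$. Since $R\bar h$ has no nonzero negligible sub-bimodule, there is a nonzero bimodule map $B\bar f\to R\bar h$ for some $B\lhd R$. Multiplying on the right by $\bar f^{-1}$ gives a nonzero bimodule map $\psi:B\to R\bar g$, where $g=hf^{-1}$. Choose $b\in B$ with $\psi(b)=c\bar g\neq0$, and let $\sigma(x)=\bar gx\bar g^{-1}$. Computing $\psi(bxb)$ in two ways gives
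$$b\,x\,c=c\,\sigma(x)\,\sigma(b)\qquad\text{for all }x\in R.$$
So $hf^{-1}\in F_\inn$ by (M2).

It follows that $A'=R*F_\inn$ and $A''=\bigoplus_{f\notin F_\inn}R\bar f$ have no composition factor in common in $\mathcal Q$. Now $I$ is a sub-bimodule of $A'\oplus A''$, so
$$\pi(I)/(I\cap A')\;\cong\;(1-\pi)(I)/(I\cap A'').$$
This is a subquotient of both $A'$ and $A''$, and is therefore negligible. So $B\,\pi(I)\subseteq I$ for some nonzero $B\lhd R$, whence $B\,\pi(I)J=0$. Since $R*F$ is a free left module over the prime ring $R$, we get $\pi(I)J=0$.
\end{proof}

\begin{lem}\label{lem:central}
Let $L$ be a normal $p$-subgroup of $F$ such that $R*L$ is semiprime. Then $L\cap F_\inn$ is central in $F_\inn$.
\end{lem}

\begin{proof}
Put $L_0=L\cap F_\inn$ and $E=\bigoplus_{h\in L_0}Cq_h$. By (\ref{eqn:qf}), $E$ is a twisted group algebra of $L_0$ over $C$, and it is normalised by $\bar g$ for each $g\in F$.

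Let $C'$ be the perfect closure of $C$. The group $C'^\times$ is uniquely $p$-divisible, so $H^2(L_0,C'^\times)=0$ and $C'\otimes_CE\cong C'[L_0]$. The augmentation restricts to a homomorphism of $C$-algebras $E\to C'$. Its image is a field and its kernel $N$ is nilpotent, so $N=J(E)$.

The ideal $N$ centralises $Q$ and is normalised by each $\bar g$. Hence $N(Q*L)$ is a nilpotent ideal of $Q*L$. If $0\neq y\in N$, then by (M1) there is a nonzero ideal $B\lhd R$ with $0\neq By\subseteq R*L$. So $N(Q*L)\cap(R*L)$ would be a nonzero nilpotent ideal of $R*L$. We conclude that $N=0$, so $E$ is a purely inseparable field extension of $C$.

Let $f\in F_\inn$. Conjugation by $q_f$ is an automorphism of $E$ fixing $C$, and must therefore be the identity. But it carries $Cq_h$ to $Cq_{fhf^{-1}}$. So $fhf^{-1}=h$ for all $h\in L_0$.
\end{proof}

\subsection{Primality of the twisted rings}

\begin{thm}\label{thm:twprime}
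Let $\Gamma$ be virtually torsion-free pro-$p$, with no non-trivial finite normal subgroup. Then $A=\tw$ is prime for every twisting datum $(k',\theta,\alpha)$.
\end{thm}

\begin{proof}
Choose an open normal torsion-free pro-$p$ subgroup $U$ such that $\theta$ and $\alpha$ are inflated from $\Gamma/U$. Let $V$ range over the open normal subgroups of $\Gamma$ contained in $U$. For each $V$ we have $A=k'V*(\Gamma/V)$, and $k'V$ is prime by Theorem \ref{thm:tf}. Define open normal subgroups $H_V$ of $\Gamma$, and their intersection $H$, by
$$H_V/V=(\Gamma/V)_\inn,\qquad H=\bigcap_VH_V.$$

\emph{Step 1: $H$ is torsion-free.} The ring $k'V*(U/V)=k'U$ is semiprime. So Lemma \ref{lem:central}, with $L=U/V$, gives $[H_V\cap U,H_V]\leq V$. Hence
$$[H\cap U,H]\leq\bigcap_VV=1.$$
By Lemma \ref{lem:groups}(i), the elements of finite order in $H$ form a finite normal subgroup of $\Gamma$. By hypothesis, this subgroup is trivial.

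\emph{Step 2: a prime subring.} By Lemma \ref{lem:groups}(iii) and compactness, some finite intersection
$$W=H_{V_1}\cap\dots\cap H_{V_s}\qquad(s\geq1)$$
is torsion-free. It is pro-$p$ by Lemma \ref{lem:groups}(iv). An X-inner automorphism of $k'V_1$ fixes the central subfield $k'$ by (M1), so $\theta$ is trivial on $W$. As $W$ is pro-$p$, the restriction of $\alpha$ to $W$ is a coboundary. Therefore $A_W\cong k'W$, which is prime by Theorem \ref{thm:tf}.

\emph{Step 3: annihilators.} Let $J$ be an ideal of $A$ whose left annihilator $I$ is nonzero. By Lemma \ref{lem:control}, $I$ is stable under each $\pi_{H_{V_i}}$. So it is stable under their composite, which is $\pi_W$.

Take $0\neq a\in I$. Then $\pi_W(a\hat g)\neq0$ for some $g\in\Gamma$, so $I\cap A_W$ is a nonzero ideal of $A_W$. But $(I\cap A_W)J=0$, and $A$ is a free left module over the prime ring $A_W$. Hence $J=0$.
\end{proof}

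\textit{Proof of Theorem A.} Let $\p$ be a maximal ideal of $k\Delta^+$. Lemma \ref{lem:orbit}, followed by Theorem \ref{thm:untwist} for $G_1$, gives
$$kG/P_\p\cong M_r(kG_1/\p kG_1)\cong M_{rt}\big(\tw\big).$$
The statement about pro-$p$ groups $\Gamma$ was noted in \S\ref{sec:twisted}. By Lemma \ref{lem:groups}(ii), $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:twprime}. So $P_\p$ is prime.

The ideals $P_\p$ belonging to distinct orbits are comaximal, and hence incomparable. By (\ref{eqn:free}), their intersection is $J(k\Delta^+)kG$. This ideal is nilpotent, because $J(k\Delta^+)$ is nilpotent and $G$-stable. Every prime of $kG$ therefore contains one of the finitely many $P_\p$, so these are exactly the minimal primes.\qed

\textit{Proof of Theorem B.} We have just seen that the intersection of the minimal primes is the nilpotent ideal $J(k\Delta^+)kG$. It vanishes if and only if $k\Delta^+$ is semisimple, that is, if and only if $p\nmid|\Delta^+|$.

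The augmentation ideal $\omega$ of $k\Delta^+$ is a $G$-stable maximal ideal, so $\omega\,kG$ is a minimal prime of $kG$. Thus $kG$ is prime if and only if $\omega=0$, that is, if and only if $\Delta^+=1$.\qed

In the semiprime case, the Chinese remainder theorem now describes the whole ring.

\begin{cor}
If $G$ is virtually torsion-free pro-$p$ and $p\nmid|\Delta^+|$, then $kG$ is the direct product of the prime rings $M_{rt}(\tw)$ of Theorem A, one for each $G$-orbit of maximal ideals of $k\Delta^+$.\qed
\end{cor}

\section{The necessity of the twist}

\subsection{Realising and removing twists}

In this subsection we write $A=\tw$. We fix an open normal torsion-free pro-$p$ subgroup $U$ of $\Gamma$ such that $\theta$ and $\alpha$ are inflated from $\Gamma/U$.

\textit{Proof of Theorem C(i).} The set
$$G_0=\{\lambda\hat g:\lambda\in\F^\times,\ g\in\Gamma\}\subseteq A^\times$$
is a profinite extension of $\Gamma$ by $\F^\times$, and contains $U$ as an open normal subgroup. Put $G=GL_n(\F_p)\times G_0$. This group is virtually torsion-free pro-$p$, and $\Delta^+=GL_n(\F_p)\times\F^\times$.

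The natural map $G\to M_n(A)^\times$ extends to a continuous homomorphism $\phi:kG\to M_n(A)$. As $GL_n(\F_p)$ spans $M_n(\F_p)$, we have $\phi(k\Delta^+)=M_n(k')$. So $\p=k\Delta^+\cap\ker\phi$ is a $G$-stable maximal ideal, and $\p kG$ is a minimal prime by Theorem A.

The map induced by $\phi$ sends $(k\Delta^+/\p)\otimes_kkU$ isomorphically onto $M_n(k'U)$. It also sends a transversal $\{\hat g: g\in\Gamma/U\}$ to a basis of $M_n(A)$ over $M_n(k'U)$. By (\ref{eqn:free}), it is an isomorphism $kG/\p kG\to M_n(A)$.\qed

\textit{Proof of Theorem C(ii).} If $\theta$ is trivial and $\alpha$ is a coboundary, then $A\cong k'[[\Gamma]]$ by rescaling.

Conversely, put $n=rt$, and suppose that $M_n(A)\cong M_n(k'[[\Gamma]])$ as $k$-algebras. Then $M_n(A)$ maps onto $M_n(k')$. So $A$ has an ideal $X$ with $\dim_kA/X=[k':k]$. The map $k'\to A/X$ is then an isomorphism, and we obtain a ring homomorphism $\varepsilon:A\to k'$ which is the identity on $k'$.

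Put $\beta(g)=\varepsilon(\hat g)\in k'^\times$. Applying $\varepsilon$ to the defining relations of $A$ shows that $\theta$ is trivial, and that
$$\alpha(g,h)=\beta(g)\beta(h)\beta(gh)^{-1}.$$
Since $k'U$ is local, the restriction of $\varepsilon$ to $k'U$ is the augmentation. So $\beta$ is constant on the cosets of $U$, and in particular is continuous.\qed

For example, let $p$ be odd and $\Gamma=\Z_p^2\rtimes\{\pm1\}^2$. Let $\alpha$ be inflated from the cocycle of the quaternion extension of $\{\pm1\}^2$. Two commuting elements of $\Gamma$ then have anticommuting lifts. So $\alpha$ is not a coboundary, even if $k$ is algebraically closed.

\subsection{A non-trivial Galois action}

\textit{Proof of Theorem C(iii).} Take $k=\F_p$ and $k'=\F_{p^p}$. Let $\Gamma$ be the Heisenberg group $\Z_p^3$, with multiplication
$$(a,b,c)(a',b',c')=(a+a',\;b+b',\;c+c'+ab').$$
Let $\theta:\Gamma\to\Gal(k'/k)\cong\Z/p\Z$ send $(a,b,c)$ to $a\bmod p$, and put $\Gamma_0=\ker\theta$. The group $\Gamma$ is topologically generated by two elements. On the other hand, $(pa,b,c)\mapsto(a,b,c)\bmod p$ is a homomorphism from $\Gamma_0$ onto $(\Z/p\Z)^3$. Writing $d(-)$ for the least number of topological generators, we have $d(\Gamma)=2$ and $d(\Gamma_0)\geq3$.

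Let $G=k'^\times\rtimes_\theta\Gamma$. This is a compact $p$-adic analytic group, with $\Delta^+=k'^\times$ and $G/\Delta^+=\Gamma$. The kernel $\p$ of the natural map $k\Delta^+\to k'$ is a $G$-stable maximal ideal. So $P=\p kG$ is a minimal prime, and $P\cap k\Delta^+=\p$.

Extend scalars to $k'$. The ring $k'\otimes_k(k\Delta^+/\p)$ is a product of $p$ copies of $k'$. The group $G$ permutes these transitively, with stabiliser $\Delta^+\times\Gamma_0$. Theorem A, over the field $k'$, now gives
$$k'\otimes_k(kG/P)\cong M_p\big(k'[[\Gamma_0]]\big).$$
Suppose that $kG/P\cong M_m(k''[[\Gamma]])$ for some $m$ and some finite field $k''$. Then, as $k'$-algebras,
$$M_p\big(k'[[\Gamma_0]]\big)\cong M_m\big((k'\otimes_kk'')[[\Gamma]]\big).$$
Let $J$ be the Jacobson radical of this ring. Comparing the quotients by $J$ gives $k''=k$ and $m=p$. Computing $\dim_{k'}J/J^2$ on each side then gives $p^2d(\Gamma_0)=p^2d(\Gamma)$, a contradiction.\qed

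\begin{rk}\label{rk:open}
Theorem A does not make sense for every virtually pro-$p$ group. An infinite product of cyclic groups of order $p$, for instance, has no largest finite normal subgroup. One may still ask whether the theorem holds whenever $\Delta^+$ exists. In particular, is $kG$ prime for every pro-$p$ group $G$ with no non-trivial finite normal subgroup? We have neither proved nor disproved this. When elements of order $p$ accumulate at the identity, the element $z$ in the proof of Proposition \ref{propn:semiprime} can no longer be confined to a prescribed open subgroup.
\end{rk}

\end{document}
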